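\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\clo}{clo}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newcommand{\Sed}{\mathfrak{S}}
\newcommand{\CS}{\mathcal{C}_{\mathfrak{S}}}
\newcommand{\CK}{\mathcal{C}_{\mathfrak{S}}^{\ker}}
\newcommand{\WS}{\mathcal{W}_{\mathfrak{S}}}

\numberwithin{equation}{section}

\begin{document}

\title[The convergence theorem for sedenionic star-power series]{A short proof of the convergence theorem\\ for sedenionic star-power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dou, Jin, Ren and Sabadini described the domain of convergence of a series $\sum_{\ell\in\mathbb{N}}(q-p)^{*\ell}a_\ell$ with sedenionic coefficients in terms of two radii. We give a short and self-contained proof of their theorem. An exact formula for the modulus of each term reduces the analysis to the root test, and a dimension count over the quaternions explains why there are only two radii. No classification of zero divisors or of slice-units is needed. The divergence assertion, as originally stated, fails in one degenerate configuration, where two discs are tangent. We determine the points at which it can fail and prove it at all the others.
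\end{abstract}

\maketitle

\section{Introduction}

Slice regular functions of a quaternionic variable were introduced by Gentili and Struppa \cite{GS}. Their Taylor expansions at a point $p$ are the $*$-power series
\begin{equation}\label{eq-P}
P(q)=\sum_{\ell\in\mathbb{N}}(q-p)^{*\ell}a_\ell .
\end{equation}
Gentili and Stoppato \cite{GSt} showed that such a series converges on a $\sigma$-ball, which need not be open in the Euclidean topology. Ghiloni and Perotti \cite{GP} studied the same series over real alternative $*$-algebras. Dou, Ren and Sabadini \cite{DRS} then carried slice regularity over to even-dimensional real vector spaces, a setting that includes the algebra $\Sed$ of sedenions.

Over $\Sed$, zero divisors can make \eqref{eq-P} converge beyond its $\sigma$-ball. Dou, Jin, Ren and Sabadini \cite[Theorem 2.13]{DJRS} found that the domain of convergence $\Sigma(p,a)$ depends on two radii $R_a\le R_a^p$. Their proof uses the classification of the zero divisors of $\Sed$, polar coordinates for slice-units and two orthogonal decompositions of $\Sed$. It then compares the growth of three auxiliary series, with separate arguments for $R_a=0$ and $R_a=+\infty$. We know of no other proof.

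In this paper we derive the theorem from two facts about slice-units $I,J,K$.

The first is that, for $p=z^I$ and $q=w^K$ in the notation of Section \ref{sc-main},
\begin{equation}\label{eq-norm}
4\left|(q-p)^{*\ell}c\right|^2=|w-z|^{2\ell}\,|(I+K)c|^2+|w-\overline z|^{2\ell}\,|(I-K)c|^2,\qquad c\in\Sed .
\end{equation}
The splitting of $(q-p)^{*\ell}c$ into two summands is a form of the representation formula and is already used in \cite[Section 7]{DJRS}. What we add is that the summands are always orthogonal, so they cannot cancel. A related convex combination identity, for slice monogenic functions that preserve a slice, is due to Ren and Wang \cite{RW}.

The second is that, for $J\ne I$, a non-zero $\ker(I-J)$ is a line over a quaternion algebra that depends on $I$ alone. Hence two such kernels are equal or meet only at $0$. That conclusion is reached in \cite[Sections 4 and 6]{DJRS} by computing the kernels. Our argument is in the spirit of Moreno's theorem \cite{Mo} that annihilators in Cayley--Dickson algebras have dimension divisible by four; see also \cite{BDI}.

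The statement in \cite{DJRS} needs one correction. It asserts divergence on the whole exterior of $\Sigma(p,a)$. When $R_a<R_a^p$ and $R_a+R_a^p=2\im z$, the exterior contains an explicit set $T(p,a)$ on which the series may converge, see Example \ref{ex-tangent}. We prove every other assertion of the theorem with no additional hypothesis, and we show that the set $T(p,a)$ cannot be reduced.

The paper has the following structure. Section \ref{sc-main} contains the definitions and the statement. Section \ref{sc-sed} verifies three elementary properties of sedenions. Section \ref{sc-hyper} treats the kernels and the two radii, and Section \ref{sc-orth} proves \eqref{eq-norm}. In Section \ref{sc-conv} we prove the theorem and discuss the tangent case.

\section{Main results}\label{sc-main}

The definitions below are those of \cite{DJRS}. The sedenions are $\Sed=\mathbb{O}+\mathbb{O}e_8$, where $\mathbb{O}$ denotes the octonions and
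\begin{equation}\label{eq-CD}
(u+ve_8)(c+de_8)=uc-\overline{d}v+(du+v\overline{c})e_8,\qquad u,v,c,d\in\mathbb{O}.
\end{equation}
The standard basis $1,e_1,\dots,e_{15}$, with $e_{8+m}=e_me_8$, is orthonormal for the inner product $\langle\cdot,\cdot\rangle$. We write $L_s$ for left multiplication by $s\in\Sed$ and put $|L_s|:=|s|$. The \emph{slice-units} are the elements of
\[
\CS:=\{L_s:s\in\Sed,\ L_s^2=-\mathrm{id}\}.
\]
For $w=x+yi\in\mathbb{C}$ and $K\in\CS$, let $w^K:=x+yK$, and for $D\subset\mathbb{C}$ let $D^K:=\{w^K:w\in D\}$. The \emph{slices} are the planes $\mathbb{C}_K:=\mathbb{R}+\mathbb{R}K$, and their union is the slice cone $\WS$. Two slices $\mathbb{C}_K$ and $\mathbb{C}_{K'}$ meet only along $\mathbb{R}$ unless $K'=\pm K$.

A subset of $\WS$ is \emph{slice-open} if it meets each slice in an open set. This defines the topology $\tau_s$, with closure $\clo_{\tau_s}$ and exterior $\ext_{\tau_s}$. A function $f$ from a slice-open set to $\Sed$ is \emph{slice regular} if, for each $K\in\CS$, the map $w\mapsto f(w^K)$ is holomorphic when $i$ acts on $\Sed$ as $K$.

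Throughout the paper we fix a sequence $a=\{a_\ell\}_{\ell\in\mathbb{N}}$ in $\Sed$ and a center
\[
p=z^I\in\WS,\qquad I\in\CS,\quad \im z\ge 0 .
\]
Thus $I$ and $z$ are the $I_p$ and $z_p$ of \cite{DJRS}. Points of $\WS$ are operators on $\Sed$, and the terms of \eqref{eq-P} are given by
\begin{equation}\label{eq-star}
(q-p)^{*\ell}c=\sum_{k=0}^{\ell}\binom{\ell}{k}q^{\ell-k}\big((-p)^kc\big),\qquad q\in\WS,\ c\in\Sed .
\end{equation}

\begin{defn}
For $r\in[0,+\infty]$ let $B^*(z,r):=\{w\in\mathbb{C}:|w-z|<r\}\cup\{z\}$. For $\mathcal{K}\subset\CS$ put
\[
\Sigma_{\mathcal{K}}(r):=\bigcup_{K\in\CS}\big[B^*(z,r)\cap B^*(\overline z,r)\big]^K\ \cup\ \bigcup_{K\in\mathcal{K}}\big[B^*(z,r)\big]^K .
\]
The \emph{$\sigma$-ball} is $\Sigma(p,r):=\Sigma_{\{I\}}(r)$. For $J\in\CS$ we set $\Sigma(p,r,(I,J)):=\Sigma_{\CK(I,J)}(r)$, where
\[
\CK(I,J):=\{K\in\CS:\ker(1,K)\supset\ker(1,I)\cap\ker(1,J)\}
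\]
and $\ker(1,K):=\{(b,c)\in\Sed^2:b+Kc=0\}$.
\end{defn}

Since $\ker(1,I)\cap\ker(1,J)=\{(-Ic,c):c\in\ker(I-J)\}$, we have
\begin{equation}\label{eq-cker}
\CK(I,J)=\{K\in\CS:\ker(I-K)\supset\ker(I-J)\}.
\end{equation}

\begin{defn}
With $1/0=+\infty$ and $1/(+\infty)=0$, let $R_a:=1/\limsup_\ell|a_\ell|^{1/\ell}$ and
\[
R_a^{p,K}:=\begin{cases}
R_a,& p\in\mathbb{R}\text{ or }K=I,\\
1/\limsup_\ell\dist\big(a_\ell,\ker(I-K)\big)^{1/\ell},&\text{otherwise},
\end{cases}
\qquad R_a^p:=\sup_{K\in\CS}R_a^{p,K}.
\]
Clearly $R_a^{p,K}\ge R_a$. For $\varepsilon=0$ or $0<\varepsilon<R_a$, define
\[
\Sigma(p,a,\varepsilon):=\begin{cases}
\{q\in\WS:|q-p|<R_a-\varepsilon\}\cup\{p\},& p\in\mathbb{R},\\
\Sigma(p,R_a-\varepsilon),& p\notin\mathbb{R},\ R_a^p=R_a,\\
\Sigma(p,R_a-\varepsilon,(I,J))\cap\Sigma(p,R_a^p-\varepsilon),& R_a^p>R_a,
\end{cases}
\]
where $J$ satisfies $R_a^{p,J}=R_a^p$. Finally, $\Sigma(p,a):=\Sigma(p,a,0)$.
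\end{defn}

Proposition \ref{pr-radii} shows that such a $J$ exists and that its choice is irrelevant. The only object not taken from \cite{DJRS} is the set of tangency points
\[
T(p,a):=\begin{cases}
\big\{(z-iR_a)^K:K\in\CS,\ R_a^{p,K}>R_a\big\},& R_a+R_a^p=2\im z,\\
\varnothing,&\text{otherwise}.
\end{cases}
\]

\begin{thm}\label{thm-main}
Let $p\in\WS$ and let $a$ be any sequence in $\Sed$. The series \eqref{eq-P} has the following properties.
\begin{enumerate}[\upshape (i)]
\item It converges absolutely in $\Sigma(p,a)$.
\item If $0<\varepsilon<R_a$, it converges uniformly in $\clo_{\tau_s}[\Sigma(p,a,\varepsilon)]$ when $R_a<+\infty$, and in $\clo_{\tau_s}[\Sigma(p,\varepsilon)]$ when $R_a=+\infty$.
\item If $R_a>0$, then $\Sigma(p,a)$ is slice-open and the sum is slice regular on it.
\item It diverges at every point of $\ext_{\tau_s}[\Sigma(p,a)]\setminus T(p,a)$.
\end{enumerate}
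\end{thm}

If $R_a=0$, then $\Sigma(p,a)$ has at most two points in each slice, so it has empty interior and regularity is vacuous. Theorem \ref{thm-main} is therefore \cite[Theorem 2.13]{DJRS}, except that $T(p,a)$ is removed in (iv). The proof is given in Section \ref{sc-conv}.

\section{Elementary properties of sedenions}\label{sc-sed}

In this section we check the few facts about $\Sed$ that we need. They are known, in sharper or more general form \cite{Mo,BDI}. We use only that $\mathbb{O}$ has no zero divisors and that
\[
\overline{uv}=\overline v\,\overline u,\qquad u\overline u=\overline uu=|u|^2,\qquad \langle uv,c\rangle=\langle v,\overline uc\rangle=\langle u,c\overline v\rangle,\qquad u,v,c\in\mathbb{O}.
\]
Put $E:=L_{e_8}$. By \eqref{eq-CD}, $E(c+de_8)=-\overline d+\overline ce_8$, so $E^2=-\mathrm{id}$.

\begin{prop}\label{pr-basic}
Let $s\in\Sed$ with $s\perp1$.
\begin{enumerate}[\upshape (i)]
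\item $L_s$ is skew-symmetric, and $s^2=-|s|^2$.
\item If also $s\perp e_8$, then $L_sE=-EL_s$.
\item If $s\ne0$, then $\dim_{\mathbb{R}}\ker L_s\le7$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $s=u+ve_8$, so that $\overline u=-u$, and let $b=c+de_8$.

(i) By \eqref{eq-CD}, $s^2=u^2-\overline vv=-|s|^2$ and
\[
\langle sb,b\rangle=\langle uc,c\rangle+\langle du,d\rangle-\langle\overline dv,c\rangle+\langle v\overline c,d\rangle
=\langle u,|c|^2+|d|^2\rangle-\langle v,dc\rangle+\langle v,dc\rangle=0 .
\]

(ii) Now $\overline v=-v$ as well, and \eqref{eq-CD} gives
\[
s(Eb)=-u\overline d-cv+(\overline cu-vd)e_8=-E(sb).
\]

(iii) By (i), the image of $L_s$ contains $1$ and is orthogonal to $\ker L_s$. So $\ker L_s$ lies in the $15$-dimensional space $1^\perp$. This space also contains the $8$-dimensional space $\mathbb{O}e_8$, which meets $\ker L_s$ only at $0$, because $s(de_8)=-\overline dv+(du)e_8\neq0$ for $d\ne0$.
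\end{proof}

Let $K=L_{t+s}\in\CS$ with $t\in\mathbb{R}$ and $s\perp 1$. Then $-1=(t+s)^2=t^2-|s|^2+2ts$, which forces $t=0$ and $|s|=1$. So every slice-unit $K$ is skew-symmetric, and it is orthogonal because $K^2=-\mathrm{id}$. In particular,
\begin{equation}\label{eq-iso}
|\lambda^K|=|\lambda|,\qquad|\lambda^Kc|=|\lambda||c|,\qquad \lambda\in\mathbb{C},\ c\in\Sed .
\end{equation}

\section{Hyper-solutions and the two radii}\label{sc-hyper}

In this section we show that $R_a^{p,K}$ takes at most two values. Let $\mathbb{H}_I$ be the real algebra of operators on $\Sed$ generated by $I$ and $E$.

\begin{prop}\label{pr-line}
Let $J\in\CS\setminus\{I\}$ and $0\ne c\in\ker(I-J)$. Then $\ker(I-J)=\mathbb{H}_Ic$.
\end{prop}

\begin{proof}
Write $I=\alpha E+A$ and $J=\beta E+B$, where $\alpha,\beta\in\mathbb{R}$ and $A,B$ are left multiplications by elements orthogonal to $1$ and $e_8$. By Proposition \ref{pr-basic}, $A$ and $B$ are skew-symmetric and anticommute with $E$. Hence $EA$ and $EB$ are skew-symmetric, so $Ac$ and $Bc$ are orthogonal to $Ec$. Therefore
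\[
\alpha|c|^2=\langle Ic,Ec\rangle=\langle Jc,Ec\rangle=\beta|c|^2,
\]
and $\alpha=\beta$. Since $|I|=|J|=1$ and $I\ne J$, we have $|\alpha|<1$.

From $I^2=-\mathrm{id}$ we get $A^2=-(1-\alpha^2)\,\mathrm{id}$. Thus $\mathbb{H}_I$ is generated by the anticommuting complex structures $E$ and $A/\sqrt{1-\alpha^2}$, and it is isomorphic to the quaternions. As $I-J=A-B$, we have
\[
(I-J)E=-E(I-J),\qquad (I-J)I=-J(I-J).
\]
So $\ker(I-J)$ is a non-zero vector space over $\mathbb{H}_I$. Its real dimension is at most $7$ by Proposition \ref{pr-basic} (iii), so its dimension over $\mathbb{H}_I$ is one.
\end{proof}

\begin{prop}\label{pr-radii}
Suppose that $R_a^p>R_a$. Choose $J\in\CS$ with $R_a^{p,J}>R_a$, put $N:=\ker(I-J)$, and let $K\in\CS\setminus\{I\}$.
\begin{enumerate}[\upshape (i)]
\item If $K\in\CK(I,J)$, then $\ker(I-K)=N$ and $R_a^{p,K}=R_a^p$.
\item If $K\notin\CK(I,J)$, then $\ker(I-K)\cap N=\{0\}$ and $R_a^{p,K}=R_a$.
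\end{enumerate}
In particular $R_a^{p,J}=R_a^p$, and neither $N$ nor $\CK(I,J)$ depends on $J$.
\end{prop}

\begin{proof}
The inequality $R_a^{p,J}>R_a$ forces $p\notin\mathbb{R}$, $J\ne I$ and $N\ne\{0\}$. By Proposition \ref{pr-line}, $N':=\ker(I-K)$ either equals $N$ or meets it only at $0$. By \eqref{eq-cker}, these two alternatives are the cases (i) and (ii).

If $N'=N$, then $R_a^{p,K}=R_a^{p,J}$. If $N'\cap N=\{0\}$, then $\dist(\cdot,N)+\dist(\cdot,N')$ is a norm on $\Sed$, equivalent to $|\cdot|$. Hence $\min\{R_a^{p,J},R_a^{p,K}\}=R_a$, that is, $R_a^{p,K}=R_a$. Taking the supremum over $K$ gives $R_a^p=R_a^{p,J}$.
\end{proof}

\begin{rmk}
We have $-I\notin\CK(I,J)$, and in case (ii) the spaces $\ker(1,I)$, $\ker(1,J)$, $\ker(1,K)$ have trivial intersection. In the terminology of \cite{DJRS}, this makes $(I,J)$ a hyper-solution and $\Sigma(p,r,(I,J))$, $r>0$, a hyper-$\sigma$-ball.
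\end{rmk}

\section{An orthogonal decomposition of star-powers}\label{sc-orth}

This section contains the analytic part of the argument. It uses only that $I$ and $K$ are skew-symmetric complex structures.

\begin{prop}\label{pr-norm}
Identity \eqref{eq-norm} holds for all $q=w^K\in\WS$, $c\in\Sed$ and $\ell\in\mathbb{N}$.
\end{prop}

\begin{proof}
Put $u:=(K+I)c$ and $v:=(K-I)c$. From $(K\pm I)I=\pm K(K\pm I)$ we get
\[
(K+I)p=z^K(K+I),\qquad (K-I)p=\overline z^{\,K}(K-I).
\]
Apply $2K=(K+I)+(K-I)$ to \eqref{eq-star}. Since $K$ commutes with $q$, the binomial theorem in $\mathbb{C}_K$ gives
\begin{equation}\label{eq-split}
2K\big[(q-p)^{*\ell}c\big]=\big(w^K-z^K\big)^\ell u+\big(w^K-\overline z^{\,K}\big)^\ell v .
\end{equation}
As $I$ and $K$ are orthogonal and skew-symmetric,
\begin{align*}
\langle u,v\rangle&=|Kc|^2-|Ic|^2=0,\\
\langle Ku,v\rangle&=\langle KIc,Kc\rangle-\langle KIc,Ic\rangle-\langle c,Kc\rangle+\langle c,Ic\rangle=0;
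\end{align*}
in the second line each of the four terms vanishes. Hence $\langle\lambda^Ku,\mu^Kv\rangle=\langle(\overline\mu\lambda)^Ku,v\rangle=0$ for all $\lambda,\mu\in\mathbb{C}$. So the two summands in \eqref{eq-split} are orthogonal, and \eqref{eq-norm} follows from \eqref{eq-iso}.
\end{proof}

\begin{cor}
Let $q=w^K$ with $\im w\ge0$, and put
\[
X_\ell:=|w-z|^\ell\,|a_\ell|,\qquad Y_\ell:=\tfrac12\,|w-\overline z|^\ell\,|(I-K)a_\ell| .
\]
Then
\begin{equation}\label{eq-XY}
\max\{X_\ell,Y_\ell\}\le\big|(q-p)^{*\ell}a_\ell\big|\le X_\ell+Y_\ell .
\end{equation}
\end{cor}

\begin{proof}
Combine \eqref{eq-norm} with $|w-z|\le|w-\overline z|$ and the parallelogram law $|(I+K)a_\ell|^2+|(I-K)a_\ell|^2=4|a_\ell|^2$.
\end{proof}

\section{The domain of convergence}\label{sc-conv}

It remains to apply the root test to \eqref{eq-XY} and to compare the result with the definition of $\Sigma(p,a)$. For $K\in\CS$ put
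\[
\rho_K:=1/\limsup_{\ell}|(I-K)a_\ell|^{1/\ell}.
\]
Then $\rho_K\ge R_a$ and $\rho_I=+\infty$. Moreover $|(I-K)c|$ and $\dist(c,\ker(I-K))$ define norms on the finite-dimensional space $\Sed/\ker(I-K)$, and these are equivalent. Hence
\begin{equation}\label{eq-rho}
\rho_K=R_a^{p,K}\qquad\text{if }p\notin\mathbb{R}\text{ and }K\ne I .
\end{equation}

\begin{prop}\label{pr-member}
Let $q=w^K$ with $\im w\ge0$, and let $\varepsilon=0$ or $0<\varepsilon<R_a$. Then
\[
q\in\Sigma(p,a,\varepsilon)\iff w\in B^*(z,R_a-\varepsilon)\cap B^*(\overline z,\rho_K-\varepsilon).
\]
\end{prop}

\begin{proof}
The condition $w\in B^*(\overline z,r)$ implies $w\in B^*(z,r)$, and the two are equivalent for real $w$. A non-real $q$ has only the representations $w^K$ and $\overline w^{\,-K}$. Therefore
\begin{equation}\label{eq-member}
q\in\Sigma_{\mathcal{K}}(r)\iff w\in B^*(z,r)\ \text{ and }\ \big(K\in\mathcal{K}\text{ or }w\in B^*(\overline z,r)\big).
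\end{equation}
If $p\in\mathbb{R}$, both sides of the asserted equivalence say that $w\in B^*(z,R_a-\varepsilon)$. Let $p\notin\mathbb{R}$. By \eqref{eq-member}, $q\in\Sigma(p,a,\varepsilon)$ means that $w\in B^*(z,R_a-\varepsilon)\cap B^*(\overline z,r-\varepsilon)$, where
\[
r=\begin{cases}
+\infty,&K=I,\\
R_a^p,&R_a^p>R_a\text{ and }K\in\CK(I,J)\setminus\{I\},\\
R_a,&\text{otherwise}.
\end{cases}
\]
By Proposition \ref{pr-radii} and \eqref{eq-rho}, $r=\rho_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We always write $q=w^K$ with $\im w\ge0$, and we take $K=I$ when $q$ is real.

(i) If $q\in\Sigma(p,a)$, then $\sum X_\ell$ and $\sum Y_\ell$ converge, by Proposition \ref{pr-member} and the root test. Now use \eqref{eq-XY}.

(ii) Let $R_a<+\infty$, $r:=R_a-\varepsilon$ and $q\in\Sigma(p,a,\varepsilon)$. By Proposition \ref{pr-member}, $X_\ell\le r^\ell|a_\ell|$. There are three possibilities for $Y_\ell$.
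\begin{itemize}
\item If $K=I$, then $Y_\ell=0$.
\item If $K\ne I$ and $R_a^{p,K}=R_a$, then $|w-\overline z|<r$, so $Y_\ell\le r^\ell|a_\ell|$.
\item If $R_a^{p,K}>R_a$, then $\ker(I-K)=N$ and $\rho_K=R_a^p$ by Proposition \ref{pr-radii}. Here $|w-\overline z|\le r':=\min\{R_a^p-\varepsilon,\,r+2\im z\}<R_a^p$, so $Y_\ell\le(r')^\ell\dist(a_\ell,N)$.
\end{itemize}
Hence, on $\Sigma(p,a,\varepsilon)$,
\[
\big|(q-p)^{*\ell}a_\ell\big|\le 2r^\ell|a_\ell|+(r')^\ell\dist(a_\ell,N),
\]
where the last term is omitted if $R_a^p=R_a$. If instead $R_a=+\infty$, then \eqref{eq-member} and \eqref{eq-XY} give the bound $2\varepsilon^\ell|a_\ell|$ on $\Sigma(p,\varepsilon)$. In both cases the bound is summable and independent of $q$. Each term of \eqref{eq-P} is continuous on every slice, hence for $\tau_s$, so the bound persists on the closure. The Weierstrass test gives (ii).

(iii) For $r>0$, the trace of $\Sigma_{\mathcal{K}}(r)$ on $\mathbb{C}_K$ corresponds to the union of $B^*(z,r)\cap B^*(\overline z,r)$ with none, one or both of these open discs. So $\Sigma_{\mathcal{K}}(r)$ is slice-open, and so are the sets $\Sigma(p,a,\varepsilon)$ and $\Sigma(p,\varepsilon)$. As $\varepsilon$ varies, the former exhaust $\Sigma(p,a)$ when $R_a<+\infty$, and the latter do so when $R_a=+\infty$. Thus the convergence is locally uniform on each slice. By \eqref{eq-star} the terms are holomorphic polynomials on each slice, so the sum is holomorphic there.

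(iv) Suppose that the series converges at $q$. We show that $q$ belongs to $\clo_{\tau_s}[\Sigma(p,a)]$ or to $T(p,a)$. By \eqref{eq-XY}, the sequences $X_\ell$ and $Y_\ell$ are bounded. Hence
\begin{equation}\label{eq-closed}
|w-z|\le R_a,\qquad|w-\overline z|\le\rho_K,
\end{equation}
and the triangle inequality gives $2\im z\le R_a+\rho_K$.

Assume first that $2\im z<R_a+\rho_K$. Then $D:=B^*(z,R_a)\cap B^*(\overline z,\rho_K)$ contains a point $w_0$ with $\im w_0\ge0$. Indeed, take $w_0=z$ if $\rho_K=+\infty$. Otherwise take $w_0=z-i\theta R_a$ with $\theta=2\im z/(R_a+\rho_K)<1$, for which $|w_0-z|=\theta R_a$ and $|w_0-\overline z|=\theta\rho_K$. By \eqref{eq-closed} and convexity, the points $w_t:=(1-t)w_0+tw$, $0\le t<1$, lie in $D$, and $\im w_t\ge0$. So $w_t^K\in\Sigma(p,a)$ by Proposition \ref{pr-member}. Letting $t\to1$, we get $q\in\clo_{\tau_s}[\Sigma(p,a)]$.

Assume now that $2\im z=R_a+\rho_K$. Then \eqref{eq-closed} forces $w=z-iR_a$. Since $\rho_K$ is finite, $K\ne I$, so $q$ is not real and $\im z>R_a$. Thus $p\notin\mathbb{R}$ and $R_a^{p,K}=\rho_K=2\im z-R_a>R_a$. By Proposition \ref{pr-radii}, $R_a^{p,K}=R_a^p$, and so $q\in T(p,a)$.
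\end{proof}

We conclude by showing that the exception in (iv) is unavoidable.

\begin{prop}\label{pr-sharp}
The set $T(p,a)$ is contained in $\ext_{\tau_s}[\Sigma(p,a)]$. If it is not empty, there is a sequence with the same radii $R_a$ and $R_a^{p,K}$, $K\in\CS$, whose series converges absolutely at every point of $T(p,a)$.
\end{prop}

\begin{proof}
Let $q=w^K\in T(p,a)$, with $w=z-iR_a$ and $R_a^{p,K}>R_a$. Then $\rho_K=R_a^p>R_a$ and $\im w>0$. Since $R_a+\rho_K=|z-\overline z|$, the sets $B^*(z,R_a)$ and $B^*(\overline z,\rho_K)$ are disjoint. By Proposition \ref{pr-member}, the slice-open half-plane $\{x+yK:y>0\}$ misses $\Sigma(p,a)$, and it contains $q$.

By \eqref{eq-XY}, the $\ell$-th term at $q$ is at most $M_\ell:=R_a^\ell|a_\ell|+(R_a^p)^\ell\dist(a_\ell,N)$, and $\limsup_\ell M_\ell^{1/\ell}\le1$. Put $t_\ell:=(\ell+1)^{-2}(1+M_\ell)^{-1}$. Then $t_\ell^{1/\ell}\to1$, so the sequence $\{t_\ell a_\ell\}$ has the same radii as $a$. Its $\ell$-th term at $q$ is at most $(\ell+1)^{-2}$.
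\end{proof}

\begin{example}\label{ex-tangent}
Let $p=I=L_{e_1}$, $J=L_{e_{10}}$ and $c=e_4+e_{15}$. As noted in \cite[Section 2]{DJRS}, and as one checks from \eqref{eq-CD}, $I$ and $J$ are slice-units and $Ic=Jc=e_5-e_{14}$. Put
\[
a_\ell:=\frac{2^\ell c+(2/3)^\ell}{(\ell+1)^2}.
\]
Then $R_a=1/2$ and $(I-J)a_\ell=(\ell+1)^{-2}(2/3)^\ell(e_1-e_{10})$, so $R_a^p=R_a^{p,J}=3/2$. Since $z=i$, the point $q=J/2$ lies in $T(p,a)$, and hence in the exterior of $\Sigma(p,a)$. At this point
\[
X_\ell=\frac{\sqrt{2+9^{-\ell}}}{(\ell+1)^2},\qquad Y_\ell=\frac{1}{\sqrt2\,(\ell+1)^2},
\]
so the series converges absolutely. This contradicts the divergence assertion of \cite[Theorem 2.13]{DJRS} as stated there. Without the factor $(\ell+1)^{-2}$, the radii are the same and the series diverges at $q$. So on $T(p,a)$, as on the boundary circle of a complex power series, the radii do not decide convergence.
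\end{example}

\end{document}
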